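\documentclass[aps,prl,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Massive, spinning particles in totally depleted flying-focus beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact wavefunctions in focussed, depleting lasers have so far been available only for massless particles. We remove this restriction by solving the massive Klein-Gordon and Dirac equations in a totally depleted flying focus beam of any strength and focal width, including pulses and beams with orbital angular momentum. The solutions describe particles of definite asymptotic momentum. They are explicit series, convergent at every field strength, in which the mass enters through one elementary factor. We use them to perform all spacetime integrals in the nonlinear Compton and Breit-Wheeler amplitudes, for every harmonic, in scalar and spinor QED. We also show that the beam by itself creates pairs at every harmonic above the first, an effect which is absent both in plane waves and for massless particles.
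\end{abstract}
\maketitle

Calculations in strong field QED start from particle wavefunctions which are exact in the laser field~\cite{Review}. For plane waves these are the Volkov solutions~\cite{Volkov}. Focussed fields, such as flying focus beams~\cite{Brittingham,Sezginer,Froula}, are instead usually treated with high-energy approximations or numerically~\cite{DiPiazza,Rahman}.

Adamo and Ilderton found an exception~\cite{AI}. A circularly polarised flying focus beam which is completely absorbed acts as a self-dual background, and in this background they solved the wave equation for a massless scalar. With Noble, they then identified these solutions as complex conformal transformations of Volkov solutions~\cite{AIN}. This gave extensions to any polarisation and any number of emitted photons; the same paper gives wavefunctions for partial depletion within the anti-self-dual sector. All of these results are for massless scalars, and it is pointed out in~\cite{AIN} that the conformal method cannot reach massive scalars or Dirac spinors. The twistor construction of wavefunctions in self-dual radiative fields~\cite{AMS} is also restricted to zero mass. Ordered vacuum amplitudes for a massive scalar and $n$ like-helicity gauge bosons are known~\cite{FK,FRT}, but to describe a beam they must still be summed over orderings and integrated over every photon momentum.

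In this letter we construct the wavefunctions with both mass and spin, making no approximation in the particle energy, field strength or focussing. Our solutions are moreover those required by LSZ reduction for particles of definite momentum, whereas those of~\cite{AI} become Gaussian modes when the field is turned off. We apply them to nonlinear Compton scattering, where we find the line shape of the harmonics and an emission channel which is closed at zero mass, and to pair creation by the beam alone.

\paragraph{From flying-focus to adapted coordinates.}
The amplitude for a process in which a coherent state of photons is totally absorbed equals an amplitude in the positive frequency part $\cA_\mu$ of the corresponding classical field~\cite{KibbleFrantz,IS,AI}. This holds up to the overlap of the coherent state with the vacuum, a factor which we omit.

We follow the conventions of~\cite{AI}: $\ud s^2=2\ud x^+\ud x^--\ud x^\perp\ud x^\perp$, $D_\mu=\partial_\mu-ie\cA_\mu$, $\bar D_\mu=\partial_\mu+ie\cA_\mu$, $\epsilon_\perp=(1,i)/\sqrt2$ and $\hat\delta=2\pi\delta$. For focussing parameter $k>0$ define
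\be\label{coords}
u=1+ikx^+,\qquad \zeta=\frac{\epsilon_\perp x^\perp}{u},\qquad
\tilde\zeta=\frac{\bar\epsilon_\perp x^\perp}{u},\qquad
\sigma=x^--iku\,\zeta\tilde\zeta\;.
\ee
On real spacetime $\mathrm{Re}\,u=1$ and $\mathrm{Im}\,\sigma=-k|\zeta|^2$. We consider the fields
\be\label{field}
\cA=a(\sigma,\zeta)\,\ud\zeta\;,\qquad
a(\sigma,\zeta)=\int\!\ud\nu(\omega)\,a_\omega(\zeta)\,\e^{-i\omega\sigma}\;,
\ee
where $\nu$ is a finite positive measure on a compact interval of positive frequencies, and the $a_\omega$ are polynomials with bounded degree and coefficients. The beam of~\cite{AI} is
\be\label{beam}
a=\frac{E_0}{\omega}\,\e^{-i\omega\sigma}\;.
\ee
A smooth spectrum gives a pulse of finite energy, and powers of $\zeta$ add orbital angular momentum. In every case $\cF=\partial_\sigma a\,\ud\sigma\wedge\ud\zeta$ is a self-dual null field of Bateman type~\cite{Bateman}, and $\cA^2=\partial\cdot\cA=0$. The photon content follows from the Gaussian integral
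\be\label{Fourier}
\frac{\e^{-i\omega\sigma}}{u}=\int\!\frac{\ud^2\ell_\perp}{2\pi k\omega}\,\e^{-\ell_+/k}\,\e^{-i\ell\cdot x}\;,\qquad \ell_-=\omega\,,\quad \ell^2=0\;,
\ee
in which powers of $\zeta$ are generated by acting with $\epsilon_\perp\partial_\perp$.

In the coordinates (\ref{coords}), which underlie the conformal map of~\cite{AIN}, the flat metric is $2\ud x^+\ud\sigma-2u^2\ud\zeta\,\ud\tilde\zeta$. Hence $\Box=2u^{-1}(\partial_+\partial_\sigma-u^{-2}\partial_\zeta\partial_{\tilde\zeta})u$. Setting $\phi=\psi/u$ and $\rho=1/(2ku)$, the equation $(D^2+m^2)\phi=0$ becomes
\be\label{reduced}
\Big[\,i\partial_\sigma\partial_\rho-\frac{m^2}{4k^2\rho^2}+2(\partial_\zeta-iea)\,\partial_{\tilde\zeta}\Big]\psi=0\;.
\ee
For $m=0$ the momentum conjugate to $\rho$ is conserved, which is why the Volkov ansatz succeeds. The mass breaks this symmetry. We will use instead the fact that $i\partial_\sigma$ changes only in known steps, one for each absorbed photon. Thus $\rho$ is a piecewise linear function of proper time, and the mass term can be integrated along it.

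\paragraph{Massive wavefunctions in flying-focus beams.}
Let $p^2=m^2$, with $p_-$ of either sign, and write $v_p=p_\perp/p_-$ (similarly for other momenta). Define
\be
\zeta_p=\frac ik\,\epsilon_\perp v_p\,,\qquad \tilde\zeta_p=\frac ik\,\bar\epsilon_\perp v_p\,,\qquad
\eta=\zeta-\zeta_p\,,\qquad\tilde\eta=\tilde\zeta-\tilde\zeta_p\,,
\ee
and
\be\label{sigmap}
\sigma_p=\sigma+iku\,\eta\tilde\eta=x^-+v_px^\perp-\frac{iu}{2k}v_p^2\;,
\qquad\text{so that}\qquad
-ip\cdot x=\frac{p_+}{k}-ip_-\sigma_p-\frac{m^2u}{2kp_-}\;.
\ee
Let $(\sigma_\tau,\zeta_\tau)=\tau(\sigma,\zeta)+(1-\tau)(\sigma_p,\zeta_p)$ for $\tau\in[0,1]$. Our main result is that the massive Klein-Gordon equation in the field (\ref{field}) is solved by
\be\label{main}
\phi_p(x)=\e^{-ip\cdot x}\sum_{n=0}^\infty\frac{(ie\eta)^n}{n!}
\prod_{j=1}^n\bigg[\int\!\ud\nu(\omega_j)\!\int_0^1\!\ud\tau_j\;a_{\omega_j}(\zeta_{\tau_j})\,\e^{-i\omega_j\sigma_{\tau_j}}\bigg]\,
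\theta\Big(\frac{h(1)}{p_-}\Big)\,\exp\Big(-\frac{m^2u}{2k}R\Big)\;,
\ee
in which the last two factors stand under the integrals, and
\be\label{hR}
h(\tau)=p_-\tau+\sum_{j=1}^n\omega_j\,(\tau-\tau_j)\,\theta(\tau-\tau_j)\;,\qquad
R=\frac{h(1)}{p_-}\sum_{j=1}^n\omega_j\int_{\tau_j}^1\frac{\ud\tau}{h(\tau)^2}\;.
\ee
The function $R$ is rational in each ordering. For $\tau_1<\dots<\tau_n<\tau_{n+1}:=1$,
\be
R=\frac{h(1)}{p_-}\sum_{j=1}^n\frac{(\omega_1+\dots+\omega_j)(\tau_{j+1}-\tau_j)}{h(\tau_j)\,h(\tau_{j+1})}\;.
\ee
An incoming electron has $p_->0$, and the step function is then unity. The wavefunction $\bar\phi_q$ of an outgoing electron follows on sending $p\to-q$ and $e\to-e$.

We first check convergence. The function $h$ is convex with $h(0)=0$, so on the support of the step function it has the sign of $p_-$ throughout $(0,1]$. It follows that $R\geq0$. For $\mathrm{Re}\,u>0$ the mass factor therefore has modulus at most one, and (\ref{main}) is majorised by an exponential series. It converges locally uniformly, and is holomorphic in the independent variables $(u,\sigma,\zeta,\tilde\zeta)$ on this domain. On real spacetime $\mathrm{Im}\,\sigma_p\leq0$, so the $n$th term is bounded by $Z^n/n!$ with
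\be
Z=\sup_\zeta\;|e\eta|\int\!\ud\nu(\omega)\!\int_0^1\!\ud\tau\,|a_\omega(\zeta_\tau)|\,\e^{-\omega k\tau|\zeta|^2}\;.
\ee
This is finite, as the expression under the supremum is $O(1/|\zeta|)$ for large $|\zeta|$. The series thus converges uniformly on all of spacetime, at any field strength.

By holomorphy it is enough to verify (\ref{reduced}) for real $\rho>0$. We do so with a proper time representation, in the spirit of~\cite{Schwinger} and of worldline formulae for plane waves~\cite{Worldline}. Take times $0=r_0,r_1,\dots,r_n,s$, ordered along the half line on which they have the sign of $p_-$, with all integrals oriented away from the origin. Let $P_j=p_-+\omega_1+\dots+\omega_j$. Let $\varrho(r)$ be the continuous, piecewise linear function with $\varrho(0)=0$ whose slope becomes $P_j$ at $r_j$. Define
\be
M(s)=\frac{1}{p_-\varrho(s)}+\int_0^s\!\ud r\,\frac{\dot\varrho(r)-p_-}{p_-\varrho(r)^2}\;,\qquad
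K_n=\frac{\e^{\eta\tilde\eta/2s}}{s}\prod_{j=1}^n\frac{ie\eta}{s}\,a_{\omega_j}\Big(\zeta_p+\frac{r_j\eta}{s}\Big)\;.
\ee
These obey
\be\label{identities}
\partial_sM=-\frac1{\varrho(s)^2}\;,\qquad
(\partial_s+2\partial_\zeta\partial_{\tilde\zeta})K_n=0\;,\qquad
K_n\big|_{r_n=s}=2ie\,a_{\omega_n}(\zeta)\,\partial_{\tilde\zeta}K_{n-1}\;.
\ee
The second identity holds for $K_0$ by differentiation. It extends to $K_n$ because $2\partial_{\tilde\zeta}K_n=(\eta/s)K_n$, while $K_n/K_0$ depends on $\eta$ and $s$ only through $\eta/s$. The third follows from the same expression for $\partial_{\tilde\zeta}K_n$. Now set
\be\label{psin}
\psi_n=\int\!\ud^n\nu\;\e^{-iP_n\sigma}\int\!\ud^nr\,\ud s\;\delta\big(\rho-\varrho(s)\big)\,\e^{-m^2M(s)/4k^2}\,K_n\;.
\ee
On this integrand $i\partial_\sigma\partial_\rho$ gives $P_n\partial_\rho\delta=-\partial_s\delta$. We integrate by parts in $s$. The far end does not contribute, since there either the delta function has no support or $K_n\to0$. By (\ref{identities}) the bulk terms cancel against the mass term and the free transverse term of (\ref{reduced}). The endpoint $s=r_n$ leaves
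\be
\Big[\,i\partial_\sigma\partial_\rho-\frac{m^2}{4k^2\rho^2}+2\partial_\zeta\partial_{\tilde\zeta}\Big]\psi_n=2ie\,a\,\partial_{\tilde\zeta}\psi_{n-1}\;,
\ee
with zero on the right for $n=0$. Hence $\sum_n\psi_n$ solves (\ref{reduced}).

Finally, put $r_j=s\tau_j$. Then $\varrho(s\tau)=s\,h(\tau)$, and the delta function sets
\be
s=\rho/h(1)\;,\qquad M=(1/p_-+R)/\rho\;,
\ee
provided $h(1)/p_->0$. The measure and the powers of $s$ in $K_n$ combine into $\ud^n\tau\,\ud s/s$, and the remaining factors are bounded. The steps above therefore involve only absolutely convergent integrals once smeared in $\rho$. The $s$-integral gives $\theta(h(1)/p_-)/\rho$, and the exponent contains
\be
-iP_n\sigma+h(1)\,ku\,\eta\tilde\eta=-ip_-\sigma_p-i\sum_j\omega_j\sigma_{\tau_j}\;.
\ee
The integrand is symmetric in the pairs $(\omega_j,\tau_j)$, so the ordering can be traded for $1/n!$. Using (\ref{sigmap}) we obtain $\sum_n\psi_n=2ku\,\e^{-p_+/k}\phi_p$, which proves (\ref{main}).

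For $m=0$ and $p_->0$ the integrals factorise and $\phi_p=\exp[-ip\cdot x+ie\eta\int_0^1\ud\tau\,a(\sigma_\tau,\zeta_\tau)]$. This is the exponential form known for massless fields in self-dual backgrounds~\cite{AMS}. For $m\neq0$, a single absorption gives $R=\omega(1-\tau)/(p_-^2\tau)$. For several absorptions $R$ is not the sum of such terms, because $h$ records the recoil from each photon, and the integrals no longer factorise.

\paragraph{Boundary conditions.}
We now show that (\ref{main}) is the wavefunction which enters the S-matrix. Apart from $\e^{-ip\cdot x}$, each integrand is a polynomial in $\zeta$ multiplied by
\be\label{factors}
\e^{-i\Omega\sigma}\,\e^{-i\Lambda\sigma_p}\,\e^{-m^2uR/2k}\;,\qquad
\Omega=\sum_j\omega_j\tau_j\,,\quad\Lambda=\sum_j\omega_j(1-\tau_j)\;.
\ee
By (\ref{Fourier}) and (\ref{sigmap}), and since $\Omega,\Lambda,R\geq0$, each factor contains only future-pointing null momenta. The $n$th term of $\phi_p$ is thus a superposition of modes $\e^{-iQ\cdot x}$ with $Q=p+L$, where $L$ lies in the closed forward cone and $L_-=\sum_j\omega_j$.

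For an incoming particle and $n\geq1$ we have $Q^2-m^2\geq2p\cdot L\geq m^2L_-/p_->0$. The operator $\Box+m^2$ has a unique inverse on such modes. By induction on $n$, (\ref{main}) is therefore exactly the sum of all Feynman diagrams in which the beam attaches to an incoming leg of momentum $p$.

For an outgoing particle $Q=L-q$. This cannot reach the negative mass shell for $L\neq0$, but it can reach the positive one, which signals pair creation. The set $\Gamma=\{Q^2\geq m^2,\,Q_0>0\}$ is preserved by adding forward momenta. The same induction then shows that $\bar\phi_q$ differs from the sum of Feynman diagrams only by modes in $\Gamma$. Such modes drop out of every amplitude computed below. A contribution would require a final photon or particle momentum to equal an element of $\Gamma$ plus a nonzero forward vector, and the square of such a sum exceeds $m^2$.

\paragraph{Spin and polarisation.}
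Spin is included using the second order form of the Dirac equation~\cite{FGM}, which in a self-dual field reduces to the scalar equation for one chirality~\cite{BCCL}. We have
\be\label{square}
(i\slashed D-m)(i\slashed D+m)=-(D^2+m^2)+\tfrac{ie}{2}\gamma^\mu\gamma^\nu\cF_{\mu\nu}\;.
\ee
Let $\Pi$ be the chiral projector for which $\gamma^\mu\gamma^\nu\cF_{\mu\nu}\Pi=0$ in the field (\ref{field}), and let $\chi_p$ be a free spinor, $\slashed p\chi_p=m\chi_p$. Then
\be\label{Dirac}
\Psi_p=\frac1m(m+i\slashed D)\,\phi_p\,\Pi\chi_p\;,\qquad
\bar\Psi_q=\frac1m\,\bar\chi_q\Pi\,(m-i\gamma^\mu\bar D_\mu)\,\bar\phi_q
\ee
solve the Dirac equation and its adjoint. They reduce to $\chi_p\e^{-ip\cdot x}$ and $\bar\chi_q\e^{iq\cdot x}$ at zero field, and the argument on boundary conditions applies to them unchanged.

Self-duality is not essential. Consider the beams of arbitrary polarisation studied in~\cite{AIN}, $\cA=a(\sigma)\ud\zeta+\tilde a(\sigma)\ud\tilde\zeta$, with spectra as in (\ref{field}), and take $p_->0$. The last term of (\ref{reduced}) becomes $2D_\zeta D_{\tilde\zeta}$. Treating $a$ and $\tilde a$ as arbitrary functions of proper time, differentiation shows that $(\partial_s+2D_\zeta D_{\tilde\zeta})K=0$ for
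\be\label{Kgeneral}
K=\frac1s\exp\bigg[\frac{Y\tilde Y}{2s}+2e^2\!\int_0^s\!\ud r\,a\tilde a\bigg]\;,\qquad
Y=\eta+2ie\!\int_0^s\!\ud r\,\tilde a\;,\quad\tilde Y=\tilde\eta+2ie\!\int_0^s\!\ud r\,a\;.
\ee
(The terms quadratic in the field form the variance familiar from the Kibble mass~\cite{KSS}.) Expand $K$ in the field, replace each factor of $a$ or $\tilde a$ at time $r_j$ by its Fourier coefficient at frequency $\omega_j$, and use the result in place of $\int\ud^nr\,K_n$ in (\ref{psin}). The integration by parts goes through as before, because a factor inserted at $r_j=s$ changes neither $\varrho(s)$ nor $M(s)$. This gives the massive scalar wavefunction. Its series is again majorised by an exponential, as $|s|=|\rho|/h(1)\leq|\rho|/p_-$.

For spinors of chirality $\Pi$, (\ref{square}) now adds the term $ie\,\tilde a'\,\Sigma(\tilde\zeta)/(2k\rho)$ to the operator in (\ref{reduced}), where $\tilde a'=\partial_\sigma\tilde a$ and
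\be
\Sigma(\tilde\zeta)=u\,(\slashed\partial\sigma)(\slashed\partial\tilde\zeta)=(\gamma^--ik\tilde\zeta\,\epsilon_\perp\gamma^\perp)(\bar\epsilon_\perp\gamma^\perp-ik\tilde\zeta\gamma^+)\;.
\ee
We replace $K$ by $KU(s,\tilde\zeta)$, treating $\tilde a'$ as a third profile. The matrix $U$ must obey the first order equation $[\partial_s+(\tilde Y/s-2iea)\partial_{\tilde\zeta}]U=-ie\,\tilde a'\Sigma U/(2k\varrho)$. Integrating along characteristics gives
\be
U=\mathcal P\exp\bigg[-\frac{ie}{2k}\int_0^s\!\frac{\ud r}{\varrho(r)}\;\tilde a'(r)\,
\Sigma\Big(\tilde\zeta_p+\frac rs\tilde Y-2ie\!\int_0^r\!\ud r'\,a\Big)\bigg]\;.
\ee
The same prescription then yields a matrix which replaces $\phi_p$ in (\ref{Dirac}). To check convergence, note that $\ud r/\varrho=\ud\tau/h$ and $p_-\tau\leq h(\tau)\leq h(1)\tau$, which gives $R\geq\sum_j\omega_j(1/\tau_j-1)/(p_-P_n)$. For $m>0$ the mass factor therefore bounds each integral $\int\ud\tau/h$ by $O(\log n)$. The exponents are at most cubic in the field, so the term of order $n\geq2$ is locally bounded by $(C\log n)^n/\lfloor n/3\rfloor!$, which is summable. The new polynomial factors in $\tilde\zeta$ and $1/u$ keep $L$ in the forward cone, so these solutions are again the incoming LSZ wavefunctions.

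\paragraph{Nonlinear Compton scattering.}
We return to the beam (\ref{beam}) and set $\lambda=eE_0/(\omega k)$. An electron scatters from $p$ to $q$ and emits a photon of momentum $\ell$ and polarisation $\bar\varepsilon_\mu=(\epsilon'_\perp v_\ell,0,\epsilon'_\perp)$, in the order $(+,-,\perp)$. Here $\epsilon'=\bar\epsilon$ for positive helicity and $\epsilon'=\epsilon$ for negative helicity. We need the scalar amplitude and one overlap integral,
\be\label{SI}
S^{(0)}=-2e\int\!\ud^4x\;\e^{i\ell\cdot x}\,\bar\phi_q\;\bar\varepsilon\cdot D\phi_p\;,\qquad
I=\int\!\ud^4x\;\e^{i\ell\cdot x}\,\bar\phi_q\,\phi_p\;.
\ee
These determine the spinor amplitude $ie\int\e^{i\ell\cdot x}\bar\Psi_q\slashed{\bar\varepsilon}\Psi_p$. On inserting (\ref{Dirac}), only terms with two gamma matrices survive between the projectors. Moving $\bar D$ off $\bar\phi_q$ by parts gives
\be\label{spinor}
S^{(1/2)}=\frac1m\,\bar\chi_q\Pi\big[S^{(0)}-ie\,\slashed\ell\slashed{\bar\varepsilon}\,I\big]\chi_p\;.
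\ee

All four integrals in (\ref{SI}) can be performed over real spacetime. Let $L=q+\ell-p$. Take the term with $n_p$ photons absorbed on the incoming leg and $n_q$ on the outgoing leg, with $n=n_p+n_q\geq1$ (the term $n=0$ has no kinematic support). We label the quantities in (\ref{factors}) by their leg $c=p,q$, and from here on write $\Omega=\Omega_p+\Omega_q$. The exponent of the integrand is
\be
iL\cdot x-i\Omega\sigma-i\Lambda_p\sigma_p-i\Lambda_q\sigma_q-\frac{m^2u}{2k}(R_p+R_q)\;.
\ee
The $x^-$ integral gives $\hat\delta(L_--n\omega)$. The $x^\perp$ integral is Gaussian, and converges because $\mathrm{Re}\,(1/u)>0$. It gives $(2\pi u/k\Omega)\,\e^{-L_+/k-u\cE/k}$, where
\be\label{E}
\bar v=\frac{L_\perp-\Lambda_pv_p-\Lambda_qv_q}{\Omega}\;,\qquad
\cE=\frac12\Big[\Omega\bar v^2+\sum_c\big(\Lambda_cv_c^2+m^2R_c\big)\Big]-L_+\;.
\ee
Under this Gaussian, $x^\perp/u$ has mean $i\bar v/k$ and covariance $\delta^{ij}/(k\Omega u)$. As $\epsilon_\perp\epsilon_\perp=0$, the factors of $\eta$ have no contractions among themselves. Each is replaced by its mean $-i\sfw_c/k$, with $\sfw_c=\epsilon_\perp(v_c-\bar v)$. The emission vertex acts on the incoming leg as
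\be
\bar\varepsilon\cdot D\;\to\;\epsilon'_\perp\Big[-i(p_-+\Lambda_p)(v_\ell-v_p)-i\Omega_pv_\ell+k\Omega_p\frac{x^\perp}{u}-\frac{\epsilon_\perp}{u}\Big(\frac{n_p}{\eta}-iea\Big)\Big]\;,
\ee
so at most one contraction occurs. The term $iea$ is equivalent to an extra absorption at $\tau_j=1$. Lastly, the $x^+$ integrals of $\e^{-u\cE/k}$ and $u\,\e^{-u\cE/k}$ are $2\pi\delta(\cE)$ and $-2\pi k\,\delta'(\cE)$. Collecting terms, we find
\be\label{NLC}
S^{(0)}=-2ie\,\av{N_1\,\delta'(\cE)+N_0\,\delta(\cE)}\;,\qquad I=-\av{\delta'(\cE)}\;,
\ee
in which, writing $\Theta$ for the product of the step functions of the two legs,
\begin{align}
\av{f}&=(2\pi)^2\,\e^{-L_+/k}\sum_{n_p,n_q}\hat\delta(L_--n\omega)\,\frac{\lambda^n}{n_p!\,n_q!}\int_{[0,1]^n}\!\!\ud^n\tau\;\frac{\Theta}{\Omega}\;\sfw_p^{n_p}(-\sfw_q)^{n_q}\,f\;,\\
N_1&=\epsilon'_\perp\big[(p_-+\Lambda_p)(v_\ell-v_p)+\Omega_p(v_\ell-\bar v)\big]\;,\\
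N_0&=\epsilon'_\perp\epsilon_\perp\bigg[\frac{n_q\Omega_p}{\Omega\,\sfw_q}-\frac{n_p\Omega_q}{\Omega\,\sfw_p}+\frac1{\sfw_p}\sum_{j=1}^{n_p}\delta(1-\tau_j)\bigg]\;.
\end{align}
The last sum runs over the incoming leg, and its endpoint delta functions have unit weight. The derivation did not use the signs of $p_-$ or $\ell_-$. The replacements $p\to-q'$, $\ell\to-\ell$, with $\bar\varepsilon$ now the polarisation of the incoming photon, therefore give the scalar and spinor amplitudes for nonlinear Breit-Wheeler pair production.

\paragraph{Harmonic spectra.}
Two features of (\ref{NLC}) are exact. First, harmonic $n$ depends on the focussing only through the factor $k^{-n}\e^{-L_+/k}$. Second, with $X=L^2/(2n\omega)$ we can rewrite (\ref{E}) as
\be\label{E2}
\cE=-X+\frac12\Big[\Omega(\bar v-v_L)^2+\sum_c\big(\Lambda_c(v_c-v_L)^2+m^2R_c\big)\Big]\;,
\ee
so each harmonic is supported in $L^2\geq0$. This is as it should be, since $L$ is the total momentum of $n$ beam photons which need not be collinear.

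The behaviour at the edge $X\to0^+$ can be found in closed form for all $n$. Using $|h(\tau)|\leq|h(1)|+H(1-\tau)$ in (\ref{hR}), with $H=|c_-|+n\omega$, gives $R_c\geq\Lambda_c/(2H|c_-|)$. For $m>0$, the condition $\cE=0$ then forces every $1-\tau_j$ to be $O(X)$. To leading order $R_c=\Lambda_c/c_-^2$, and so
\be
\cE\simeq-X+\sum_c\Lambda_c\,\frac{c\cdot L}{c_-L_-}\;,\qquad
\sfw_c\simeq-\frac{\varepsilon\cdot c}{c_-}\;,\qquad
N_1\simeq\bar\varepsilon\cdot\Big(p+\frac{n_p}{n}L\Big)\;,
\ee
where $\varepsilon_\mu=(\epsilon_\perp v_L,0,\epsilon_\perp)$. Only the last term of $N_0$ contributes at this order. The $\tau$-integrals are volumes of simplices and the sum over $n_p$ is binomial. For $n\geq2$ we obtain, up to terms of order $X^{n-1}$,
\be\label{edge}
S^{(0)}_n\simeq\hat\delta(L_--n\omega)\;\frac{(2\pi)^2}{n\omega k^n}\,\frac{X^{n-2}}{(n-2)!}\,\exp\Big(-\frac Xk-\frac{L_\perp^2}{2nk\omega}\Big)\;\mathcal M_n\;,
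\ee
\be\label{Mn}
\mathcal M_n=\frac{2ie}{(n-1)!}\Big(\frac{eE_0}{\omega}\Big)^{n}
\Big(n\frac{\varepsilon\cdot q}{L\cdot q}-n\frac{\varepsilon\cdot p}{L\cdot p}\Big)^{n-1}
\Big[\varepsilon\cdot\bar\varepsilon+\frac{\varepsilon\cdot q\;\bar\varepsilon\cdot p}{L\cdot q}-\frac{\varepsilon\cdot p\;\bar\varepsilon\cdot q}{L\cdot p}\Big]\;.
\ee

This provides two checks. $\mathcal M_n$ is the $n$th harmonic obtained from massive Volkov solutions in a depleted plane wave with wave vector $L/n$. Its coefficient in (\ref{edge}) is a Gaussian in $L_\perp$ times a gamma distribution in $X$, and tends to $(2\pi)^4\delta(L_--n\omega)\delta(L_+)\delta^2(L_\perp)$ as $k\to0$. The plane wave limit is thus recovered at every harmonic. Next, for $n=1$ the function (\ref{E2}) is exactly linear in $1/\tau$, the measure is $\ud\tau/\tau^2$ and $N_1$ is constant. Then (\ref{edge}) is exact, with $X^{n-2}/(n-2)!$ replaced by $\delta(X)$. It is the textbook Compton amplitude folded with the spectrum (\ref{Fourier}).

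For particles of definite momentum, then, the first harmonic lies on $L^2=0$ and the higher harmonics are bands. This differs from the support found in~\cite{AI}, where the external states are different. The square bracket in (\ref{Mn}) is the scalar Compton amplitude, whose helicity-flip component is nonzero and proportional to $m^2$. Emission of negative helicity photons, which is absent at zero mass~\cite{AI}, therefore occurs in every harmonic.

\paragraph{Pair creation by the beam.}
The beam can also be absorbed with no probe present, creating an electron $q$ and a positron $q'$. Singling out the vertex next to the positron, the scalar amplitude is
\be
S_{\text{pair}}=-2ie\int\!\ud^4x\;\e^{iq'\cdot x}\,(q'\cdot\cA)\,\bar\phi_q\;,\qquad
q'\cdot\cA=-\frac{q'_-a}{u}\,(ik\zeta+\epsilon_\perp v_{q'})\;.
\ee
The spinor amplitude $ie\int\e^{iq'\cdot x}\bar\Psi_q\slashed\cA\chi_{-q'}$ equals $S_{\text{pair}}\,\bar\chi_q\Pi\chi_{-q'}/m$. This follows on integrating by parts and using $\slashed\cA^2=0$, $\Pi\,(\slashed\partial\slashed\cA)=0$ and $(\slashed q'+m)\chi_{-q'}=0$.

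The spacetime integrals are those performed above, now with $L=q+q'$ and $n-1$ absorptions in $\bar\phi_q$. Let $g=-h(1)=q_--\Lambda_q$ and $d=v_{q'}-v_q$. Including the explicit factor of $a$, we have $\Omega=g+q'_-$ and $\Omega\bar v=gv_q+q'_\perp$. Harmonic $n$ is then
\be\label{pair}
S_{\text{pair},n}=2i(2\pi)^2\,\hat\delta(L_--n\omega)\,\e^{-L_+/k}\,\frac{(\lambda\,q'_-\,\epsilon_\perp d)^n}{(n-1)!}
\int_{[0,1]^{n-1}}\!\!\ud^{n-1}\tau\;\frac{g\,\theta(g)}{(g+q'_-)^{n+1}}\,\delta(\cE)\;,
\ee
\be
2\cE=m^2\Big(R_q-\frac1{q_-}-\frac1{q'_-}\Big)-\frac{g\,q'_-}{g+q'_-}\,d^2\;.
\ee

The integrand of (\ref{pair}) is non-negative, so there are no cancellations. For $m=0$ the amplitude vanishes, since $\cE<0$ when $g>0$ and $d\neq0$. For $m>0$ and $n\geq2$, consider the diagonal $\tau_j=\tau$, on which $R_q=(n-1)\omega(1-\tau)/(q_-^2\tau)$. At $\tau=1$ we have $\cE<0$. If $q'_-\leq\omega$, then $g$ stays positive and $\cE\to+\infty$ as $\tau\to0$. If $q'_->\omega$, then $g$ reaches zero first, and there
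\be
2\cE=m^2\Big(\frac1{q'_--\omega}-\frac1{q'_-}\Big)>0\;.
\ee
In both cases $\cE$ changes sign inside the convex integration region. Hence \emph{every} harmonic $n\geq2$ creates pairs, for all momenta with $L_-=n\omega$ and $d\neq0$.

As a check we evaluate $n=2$. Write $q_-=\omega(1+z)$, $q'_-=\omega(1-z)$ and $b_\perp=\omega(1-z^2)d/2$, with $\mu_1^2=m^2+b_\perp^2$ and $\mu_2^2=m^2+z^2b_\perp^2$. In terms of $t=\tau/(1+\tau)$, the condition $\cE=0$ reads $4b_\perp^2t\,[z+(1-z)t]=m^2(1-z-4t)$. Its positive root is $t=m^2(1-z)/[2(m^2+zb_\perp^2+\mu_1\mu_2)]$, and we find
\be\label{pair2}
S_{\text{pair},2}=i(2\pi)^2\,\hat\delta(L_--2\omega)\,\e^{-L_+/k}\;
\frac{\lambda^2m^2\,(1-z^2)^2\,(\epsilon_\perp b_\perp)^2}{\omega\,\mu_1\mu_2\,(\mu_1+\mu_2)^2}\;.
\ee
This can be computed independently. At $L_\perp=0$, the vacuum Feynman diagrams for two positive helicity photons with transverse momenta $\pm\ell_\perp$ sum to $4ie^2m^2(\epsilon_\perp\ell_\perp)^2/[\ell_\perp^4-(\ell_\perp b_\perp)^2]$, where $\ell_\perp^2=\mu_1^2/(1-z^2)$. Folding with (\ref{Fourier}) leaves one angular integral, which returns (\ref{pair2}). The agreement includes $z<0$, where the step function in (\ref{main}) is active.

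These results also bear on the real, undepleted beam $\cA+\cA^\star$. A diagram with $L_-=n\omega$ in that field has $n$ more insertions of $\cA$ than of $\cA^\star$. Thus (\ref{NLC}) and (\ref{pair}) are the leading terms, of order $E_0^n$, of its $n$th harmonics, with focussing and mass treated exactly. In particular the real beam creates pairs, although both of its field invariants vanish everywhere and the locally constant Schwinger rate is zero.

\paragraph{Conclusions.}
We have solved the massive Klein-Gordon and Dirac equations in totally depleted flying focus beams, removing both simplifications made in~\cite{AI} and retained in~\cite{AIN}. The solutions are not single exponentials of Volkov type. They are series of compact integrals of elementary functions, and they converge at any field strength. Each harmonic of the amplitudes considered here needs only finitely many terms, and all spacetime integrals can be performed. The mass opens two channels, helicity-flip emission and pair creation by the beam itself, at arbitrarily high harmonic number.

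Several problems remain. For polarisations which are not self-dual we have constructed only the incoming wavefunctions. The outgoing ones follow by $p\to-q$, $e\to-e$ for terms with $\sum_j\omega_j<q_-$, but beyond this the positive powers of $s$ in (\ref{Kgeneral}) are singular at $h(1)=0$ and need a prescription. Extending the all-multiplicity results of~\cite{AIN} to nonzero mass will require the propagator, for which (\ref{psin}) is a natural starting point. Finally, partial depletion introduces outgoing photons adapted to $u^\star$ rather than $u$, and lies outside the present method.

\end{document}
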